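# Hartogs-type theorems for unparametrized curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\colon U\to\mathbb R^m$ be an injective map, not assumed to be continuous, defined on an open subset of $\mathbb R^n$ with $n\ge2$. We prove that analyticity and algebraicity of $f$ can be detected from the images of line segments, regarded merely as sets. If the segments in $n+1$ directions in general position are mapped onto piecewise analytic arcs, then $f$ is analytic on a dense open set. If these arcs are semialgebraic, then on that set $f$ is locally an algebraic function of linear, exponential or elliptic functions of suitable coordinates, and one further general direction forces $f$ to be Nash. The numbers $n+1$ and $n+2$ cannot be lowered. As an application, a homeomorphism between connected nonsingular real algebraic sets of dimension at least $2$ is a regular map if and only if the preimage of every nonsingular algebraic circle is an algebraic set.

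## 1. Introduction and main results

This paper shows that a map can be recognized as analytic or algebraic from the images of curves alone. For maps defined in $\mathbb R^n$, segments in finitely many directions are enough, and we determine how many. The theorems stated in this section are proved in Section 4.

The classical theorem of Hartogs [14], its variants for separately algebraic and separately real analytic functions [7, 22], and the recent results [3, 6, 16] all assume that the restriction of a map to each test curve or surface is regular in the appropriate sense. For an injective map on a curve, this says two things: the image is a curve of the right kind, and it is parametrized in the right way. We keep only the first assumption.

Our terminology in real algebraic geometry follows [5]. Topological terms refer to the Euclidean topology, unless the Zariski topology is named. A *segment* is a compact line segment of positive length, and an *arc* is a set homeomorphic to $[0,1]$. An arc in $\mathbb R^m$ is *piecewise analytic* if, outside a finite set, it is a real analytic submanifold. Semialgebraic and subanalytic arcs have this property. A map is *Nash* on an open set if it is analytic there and its components are locally algebraic functions. An *algebraic circle* is a nonsingular real algebraic curve homeomorphic to the unit circle.

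### 1.1. Main results (simplified versions)

We begin with two statements that need no further notation.

**Theorem 1.1.** *Let $f\colon U\to\mathbb R^m$ be an injective map defined on an open subset $U$ of $\mathbb R^n$, with $n\ge2$. If $f$ maps every segment in $U$ onto a piecewise analytic (resp. semialgebraic) arc, then $f$ is analytic (resp. Nash) on a dense open subset of $U$.*

The map $f$ is not assumed to be continuous. Nothing is assumed about the way the arcs depend on the segments, and there is no bound on their degrees or radii of convergence. Thus Theorem 1.1 is also a nonlinear counterpart of the fundamental theorem of affine geometry. Its sharp forms are Theorems 1.4 and 1.5.

**Theorem 1.2.** *Let $f\colon X\to Y$ be a homeomorphism between connected nonsingular real algebraic sets, with $\dim X\ge2$. Then the following conditions are equivalent:*

(a) *$f$ is a biregular isomorphism.*

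(b) *A subset $C$ of $X$ is an algebraic circle if and only if $f(C)$ is an algebraic circle.*

Bilski, Bochnak and Kucharz [3] proved that a function on $X$ is regular if its restrictions to algebraic circles and to certain singular curves are regular. In their theorem singular curves are needed even for continuous functions, as $x^3/(x^2+y^2)$ shows. In Theorem 1.2 neither singular curves nor restrictions are used. A one-sided version is given in Theorem 1.6.

### 1.2. Main results (full generality)

**Notation 1.3.** Let $n\ge2$.

(1.3.1) Let $v_1,\dots,v_n$ be the standard basis of $\mathbb R^n$, and set $v_0:=-(v_1+\dots+v_n)$. A segment is *basic* if it is parallel to one of $v_0,\dots,v_n$. Any $n+1$ directions, every $n$ of which are linearly independent, can be brought to these by a linear change of coordinates.

(1.3.2) A nonzero vector in $\mathbb R^n$ is *irrational* if it is not proportional to a vector in $\mathbb Q^n$.

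(1.3.3) We denote by $\mathcal W$ the collection of functions of one variable consisting of the identity $t$, the exponentials $e^{ct}$ with $c\in\mathbb C\setminus\{0\}$, and the Weierstrass $\wp$-functions of all lattices in $\mathbb C$.

**Theorem 1.4.** *Let $f\colon U\to\mathbb R^m$ be an injective map defined on an open subset $U$ of $\mathbb R^n$, with $n\ge2$. If $f$ maps every basic segment in $U$ onto a piecewise analytic arc, then $f$ is an analytic immersion on a dense open subset $U_0$ of $U$.*

A separately analytic function of $n$ variables is analytic on a dense open set [22]. So forgetting the parametrizations costs exactly one direction. In the algebraic case it costs two, and the maps left over after the first can be described.

**Theorem 1.5.** *In the situation of Theorem 1.4, assume that the images of the basic segments are semialgebraic. Then the following hold:*

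(i) *For every connected component of $U_0$ there is a function $\theta\in\mathcal W$ such that, on this component, the components of $f$ are algebraic over the field $\mathbb C(\theta(x_1),\dots,\theta(x_n))$.*

(ii) *If, for some irrational vector $w$, the images of the segments in $U$ parallel to $w$ are also semialgebraic arcs, then $f$ is Nash on $U_0$.*

From Theorem 1.5 we will derive the following characterization of regular maps among homeomorphisms.

**Theorem 1.6.** *Let $g\colon Y\to X$ be a homeomorphism between connected nonsingular real algebraic sets, with $\dim X\ge2$. Then the following conditions are equivalent:*

(a) *$g$ is a regular map.*

(b) *For every algebraic circle $C$ in $X$, the set $g^{-1}(C)$ is algebraic.*

**Remark 1.7.** The following examples account for the form of these statements. Here $\phi$ is a nowhere analytic homeomorphism of $\mathbb R$.

(1.7.1) The map $(\phi(x_1),\dots,\phi(x_n))$ sends segments parallel to the coordinate axes onto segments. Hence $n$ directions do not suffice in Theorem 1.4. The function $\phi(x_1+\dots+x_n)$ shows that injectivity cannot be omitted.

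(1.7.2) Let $\theta$ be $e^t$, or $\cos t$, or a real $\wp$-function. On a small generic ball, the map $(\theta(x_1),\dots,\theta(x_n))$ is injective and sends the segments in *all* rational directions onto semialgebraic arcs. Hence each type of function occurs in Theorem 1.5(i), and the irrational vector is needed in Theorem 1.5(ii).

(1.7.3) The dense open set in Theorem 1.1 cannot be replaced by $U$. Take disjoint closed discs in $\{0<x_2<x_1^2\}$ converging to the origin. Let $f\colon\mathbb R^2\to\mathbb R^2$ be the identity outside the discs and, in each disc, a nontrivial semialgebraic homeomorphism fixing the boundary. A line meets only finitely many of the discs, so $f$ maps segments onto semialgebraic arcs. Near the origin, $f$ is neither analytic nor semialgebraic.

(1.7.4) The map $g(x_1,x_2)=(x_1^{1/3},x_2)$ shows that "algebraic" cannot be weakened to "semialgebraic" in Theorem 1.6(b).

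The closest earlier results known to us either prescribe the shape of the image curves or assume that they form smooth families. Artstein-Avidan and Slomka [1] study maps that take the lines in finitely many directions to lines. By the theorem of Graf and Sauer [4], a planar hexagonal web of straight lines consists of the tangents to a curve of class three, so it is parametrized by linear, exponential or elliptic functions. Theorem 1.5(i) extends this parametrization to arcs of any degree, in any dimension. Dufour and Jean [11] prove smoothness of homeomorphisms between webs that are both assumed to be smooth. Le Roux and Wolff [19] and Booth [8] study homeomorphisms preserving smooth curves, which need not be diffeomorphisms.

Theorem 1.2 is related to the reconstruction of varieties from their Zariski topology by Kollár, Lieblich, Olsson and Sawin [17] and by Castle and O'Gorman [9]. Those theorems use all closed points of a variety. Ours uses only real points and nonsingular curves, but it assumes Euclidean continuity.

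Section 2 contains the analytic part of the argument. We show that the closing up of small parallelograms makes $f$ differentiable, and then obtain analyticity from the decay of a Fourier-type transform. The last step is in the spirit of the regularity lemmas for functions on foliations due to Journé [15] and de la Llave [20]. In Section 3 we construct an algebraic group from the image curves. As in the work of Elekes and Szabó [12], the group comes from Hrushovski's group configuration theorem. The main theorems are deduced in Section 4.

## 2. Maps with $n+1$ families of analytic curves

The goal of this section is the following local form of Theorem 1.4.

**Proposition 2.1.** *Let $U\subset\mathbb R^n$ be a nonempty open set, with $n\ge2$, and let $f\colon U\to\mathbb R^m$ be an injective map that sends every basic segment in $U$ onto a piecewise analytic arc. Then $f$ is an analytic immersion on some nonempty open subset of $U$.*

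We keep these assumptions throughout the section. To *shrink* $U$ means to replace it by an open ball contained in it. The image of the intersection of $U$ with a line parallel to $v_i$ is called an *$i$-curve*.

### 2.1. Uniform bounds and continuity

**Lemma 2.2.** *The restriction of $f$ to a basic segment is a homeomorphism onto its image.*

*Proof.* Let $c$ be an interior point of a basic segment $[a,b]$. The arcs $f([a,c])$ and $f([c,b])$ cover the arc $f([a,b])$ and meet only at $f(c)$. They are therefore the two pieces into which $f(c)$ cuts it. Thus $f$ is a monotone bijection of $[a,b]$ onto $f([a,b])$. ∎

By a *box* we mean a product of nonempty open intervals. A subset of a box $S$ is *separately closed* if its intersection with each line parallel to a coordinate axis is closed in $S$.

**Lemma 2.3.** *If a box is the union of countably many separately closed sets $A_\nu$, then some $A_\nu$ contains a box.*

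*Proof.* In dimension one this is Baire's theorem. In general, write the box as $I\times S'$. The sets $\{s'\in S':J\times\{s'\}\subset A_\nu\}$, where $J\subset I$ is an open interval with rational endpoints, are separately closed. They cover $S'$ by Baire's theorem, so the assertion follows by induction. ∎

**Lemma 2.4.** *After shrinking $U$, the map $f$ is continuous, and for $i=0,\dots,n$ it can be written as*
$$f(p)=\gamma_i\bigl(z_i(p),s_i(p)\bigr),\qquad p\in U,\tag{2.1}$$
*where:*

(i) *$s_i\colon\mathbb R^n\to\mathbb R^{n-1}$ is a linear map with kernel $\mathbb Rv_i$.*

(ii) *$z_i=\ell_i\circ f$ for a linear form $\ell_i$ on $\mathbb R^m$. The function $z_i$ is strictly increasing in the direction $v_i$, and its values lie in a compact subset of an open disc $\Delta_i\subset\mathbb C$ with real center.*

(iii) *$\gamma_i\colon\Delta_i\times s_i(U)\to\mathbb C^m$ is bounded, continuous, and holomorphic in the first variable.*

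*Proof.* Fix $i$ and complete $v_i$ to a basis using $n-1$ of the other vectors $v_j$. In the resulting coordinates $(t,s)$, choose a box $I\times S\subset U$. Let $s\in S$. A short piece of the arc $t\mapsto f(t,s)$ is an analytic graph over a coordinate axis. By Lemma 2.2, there are an interval $J\subset I$ with rational endpoints, a signed coordinate $\ell$ on $\mathbb R^m$, and rational numbers $c$ and $\rho,K>0$ with the following property:

($*$) The function $\ell f(\cdot,s)$ is nondecreasing on $J$, with values in $[c-\rho,c+\rho]$. There is a holomorphic map $\gamma(\cdot,s)$ on the disc $\{|z-c|<2\rho\}$, bounded by $K$, such that $f(t,s)=\gamma(\ell f(t,s),s)$ for $t\in J$.

For fixed $J,\ell,c,\rho,K$, the set of $s$ satisfying ($*$) is separately closed, by Lemma 2.2 and Montel's theorem. By Lemma 2.3, one of these sets contains a box. We shrink $U$ accordingly, and repeat the argument for each $i$. This gives (2.1). The monotonicity of $z_i$ is strict since $f$ is injective.

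By Cauchy's estimates, $|f(q)-f(p)|\le C|z_i(q)-z_i(p)|$ whenever $q-p\in\mathbb Rv_i$. We show by induction on $k$ that $f$ is continuous on every affine plane with direction $\operatorname{span}(v_1,\dots,v_k)$. Let $u\in\operatorname{span}(v_1,\dots,v_{k-1})$ and $|t|\le\delta$. By monotonicity,
$$|f(p+u+tv_k)-f(p+u)|\le C\bigl(z_k(p+u+\delta v_k)-z_k(p+u-\delta v_k)\bigr).$$
As $u\to0$, the induction hypothesis shows that $f(p+u)\to f(p)$ and that the right-hand side tends to $C(z_k(p+\delta v_k)-z_k(p-\delta v_k))$. This quantity tends to $0$ with $\delta$, by Lemma 2.2. Hence $f$ is continuous on $U$.

Finally, (2.1) determines each $\gamma_i(\cdot,s)$ uniquely. Continuity of $\gamma_i$ therefore follows from that of $f$, by Montel's theorem. ∎

Note that $\ell_i(\partial_z\gamma_i)=1$. Hence the $i$-curves are nonsingular and have uniformly bounded curvature. We denote by $\tau_i(p)$ the unit tangent vector of the $i$-curve at $f(p)$, oriented according to $v_i$. It depends continuously on $p$.

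### 2.2. Transversality and differentiability

So far, nothing prevents the curves of two families from being tangent at every point. We first exclude this.

**Lemma 2.5.** *For $i\ne j$, the vectors $\tau_i(p)$ and $\tau_j(p)$ are linearly independent for all $p$ in a dense open subset of $U$.*

*Proof.* Suppose that they are dependent on a ball. Replacing $v_j$ by $-v_j$ in this proof if necessary, we may assume that $\tau_j=\tau_i$ there. Then $x:=z_i$ increases in both directions $v_i$ and $v_j$, and it is an analytic parameter on the curves of both families. Let $A_k(p)$ and $B_k(p)$ be the $k$th derivatives, with respect to $x$, of the $i$-curve and the $j$-curve at $f(p)$. They are continuous in $p$ by Lemma 2.4, and $A_0=B_0$, $A_1=B_1$.

If $A_k=B_k$ for all $k$, then the two curves through $f(p)$ coincide near $f(p)$, contrary to injectivity. So there is $k\ge1$ such that $A_l\equiv B_l$ for $l\le k$, while $A_{k+1}(p)\ne B_{k+1}(p)$ at some point $p$. Choose a coordinate of $\mathbb R^m$ in which these two vectors have components $\alpha\ne\beta$. Let $w$ and $y$ be the corresponding components of $A_{k-1}$ and $A_k$. Then $dw/dx=y$ along both families. Near $p$, we have $dy/dx=\alpha+o(1)$ along the first family and $dy/dx=\beta+o(1)$ along the second.

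For small $r>0$, consider the parallelogram with vertex $p$ and sides in the directions $v_i,v_j$ such that $x$ increases by $r$ along both sides issuing from $p$. It shrinks to $p$ as $r\to0$. Along each of the two remaining sides, $x$ increases by the same amount $r'>0$. Comparing the increments of $y$ along the two paths from $p$ to the opposite vertex, we get $(\alpha-\beta)(r-r')=o(r+r')$. Hence $r'/r\to1$.

Parametrize both paths by $t=x-x(p)\in[0,r+r']$. The values of $y$ on them differ by
$$(\alpha-\beta)\min(t,2r-t)+o(r).$$
Integrating, we find that the increments of $w$ along the two paths differ by $(\alpha-\beta)r^2+o(r^2)$. This is impossible, since the paths have the same endpoints. ∎

Choose a point at which $\tau_0,\dots,\tau_n$ are pairwise independent, and let $\tau_i^0$ be their values there. Shrink $U$ so that $|\tau_i-\tau_i^0|\le\varepsilon$ on $U$, where $\varepsilon>0$ is small compared with the angles between the lines $\mathbb R\tau_i^0$. Let $a$ be the length of the image of $[p,p+tv_i]$, taken with the sign of $t$. The chord $d=f(p+tv_i)-f(p)$ then satisfies
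$$|d-a\tau_i^0|\le\varepsilon|a|,\qquad d=a\tau_i(p)+O(a^2).\tag{2.2}$$

For $h>0$, let $T_i^h$ be the operator of translation by $hv_i$, and set
$$D_i^h:=T_i^h-1,\qquad r(p,h):=\max_i|D_i^hf(p)|.$$
By (2.2), $r(p,h)$ increases with $h$. All estimates below are uniform for $p$ in a compact subset of $U$ and small $h$.

**Lemma 2.6.** *If $i\neq j$, then $D_i^hD_j^hf(p)=O\bigl(r(p,h)^{3/2}\bigr)$.*

*Proof.* Put $q=p+hv_j$ and consider the parallelogram with vertices $p$, $q$, $p+tv_i$, $q+tv_i$. Let $a$ and $a'$ be the signed lengths of the images of $[p,p+tv_i]$ and $[q,q+tv_i]$. Let $b$ and $b'$ be the lengths of the images of $[p,q]$ and of the opposite side. The four chords form a closed quadrilateral, so (2.2) gives
$$|(a-a')\tau_i^0+(b'-b)\tau_j^0|\le\varepsilon(|a|+|a'|+b+b').$$
As $\varepsilon$ is small, it follows that
$$|a-a'|+|b-b'|\le\tfrac14(|a|+b).\tag{2.3}$$

We claim that
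$$\tau_i(q)-\tau_i(p)=O(b^{1/2}).\tag{2.4}$$
Since $f$ is continuous and injective, for small $h$ we can choose $t=t_\pm$ so that $a=\pm b^{1/2}$ and the parallelogram lies in $U$. By (2.3), the corresponding numbers $a'_\pm$ satisfy $\frac12b^{1/2}\le\pm a'_\pm\le\frac32b^{1/2}$. Set $d_\pm=f(q+t_\pm v_i)-f(p+t_\pm v_i)$, and let $\Pi$ be the orthogonal projection with kernel $\mathbb R\tau_i(p)$. By (2.2),
$$\frac{\Pi d_\pm}{|a'_\pm|}=\pm\,\Pi\tau_i(q)+O(b^{1/2}).$$
Thus the sum of the two vectors on the left is $O(b^{1/2})$. On the other hand, $d_+$ and $d_-$ are positively oriented chords of $j$-curves. Hence both vectors have directions close to that of $\Pi\tau_j^0$, and they form an acute angle. Each of them is therefore $O(b^{1/2})$. So $\Pi\tau_i(q)=O(b^{1/2})$, which proves (2.4).

Now take $t=h$ and write $r=r(p,h)$. By (2.3), the numbers $a,a',b,b'$ are $O(r)$. Using (2.2), (2.4), and the analogue of (2.4) with $i$ and $j$ exchanged, we obtain
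$$D_i^hD_j^hf(p)=(a'-a)\tau_i(p)+O(r^{3/2})=(b'-b)\tau_j(p)+O(r^{3/2}).$$
Since $\tau_i(p)$ and $\tau_j(p)$ are uniformly independent, $a'-a=O(r^{3/2})$. ∎

We will use twice a standard fact about the difference operators $D^h$ in a direction $v$. If $F$ is continuous and $0<\alpha<1$, then
$$(D^h)^2F=O(h^{1+\alpha})\quad\Longrightarrow\quad \partial_vF\text{ exists, is continuous, and }\ D^hF/h=\partial_vF+O(h^\alpha).\tag{2.5}$$
Indeed, the identity $D^{2h}=2D^h+(D^h)^2$ shows that the difference quotients with steps $2^{-k}h$ converge uniformly, at the stated rate. Their limit is the derivative of $F$ in the sense of distributions.

**Lemma 2.7.** *After shrinking $U$, the map $f$ is an immersion of class $\mathcal C^{1,1/2}$.*

*Proof.* We have $T_0^h\cdots T_n^h=1$, because $v_0+\dots+v_n=0$. Hence
$$D_i^h=-T_i^h\Bigl(\prod_{j\ne i}T_j^h-1\Bigr)=-\sum_{j\ne i}S_jD_j^h,$$
where each $S_j$ is a translation by a vector of length at most $Mh$, with $M=\sum_j|v_j|$. Lemma 2.6 now gives
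$$|(D_i^h)^2f(p)|\le C\sup_{|p'-p|\le Mh}r(p',h)^{3/2}.\tag{2.6}$$

Fix a closed ball $B\subset U$ and a small $h_0>0$. Put $h_k=2^{-k}h_0$. Let $B_k$ be the closed $Mh_k$-neighborhood of $B$, and let $\omega_k$ be the supremum of $r(\cdot,h_k)$ on $B_k$. From $2D_i^h=D_i^{2h}-(D_i^h)^2$, (2.6) and the monotonicity of $r$, we get
$$2\omega_k\le\omega_{k-1}\bigl(1+C\omega_{k-1}^{1/2}\bigr).$$
If $h_0$ is small, then so is $\omega_0$, and $\omega_k\le(3/4)^k\omega_0$. The product $\prod_k(1+C\omega_k^{1/2})$ then converges, so that $\omega_k=O(2^{-k})$. Thus $r(p,h)=O(h)$ on $B$.

Since $B$ is arbitrary, $D_i^hD_j^hf=O(h^{3/2})$ for all $i$ and $j$, equal or not. By (2.5), $f$ is of class $\mathcal C^1$, and
$$D_j^h\partial_{v_i}f=D_j^hD_i^hf/h+O(h^{1/2})=O(h^{1/2}).$$
Hence $f$ is locally of class $\mathcal C^{1,1/2}$. On the open set where the rank of $df$ is largest, this rank equals $n$, by the constant rank theorem and injectivity. ∎

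### 2.3. Passing to analyticity

Fix $p_0\in U$ and a linear map $\pi\colon\mathbb R^m\to\mathbb R^n$ such that $F:=\pi\circ f$ is a $\mathcal C^1$ diffeomorphism near $p_0$. Set $y_0=F(p_0)$ and $(z_i^0,s_i^0)=(z_i(p_0),s_i(p_0))$.

**Lemma 2.8.** *The map $\gamma_i$ is of class $\mathcal C^1$ near $(z_i^0,s_i^0)$ in $\mathbb C\times\mathbb R^{n-1}$, and its first partial derivatives are holomorphic in $z$.*

*Proof.* By (2.1), $\partial_{v_i}f=\partial_z\gamma_i\cdot\partial_{v_i}z_i$, so $\partial_{v_i}z_i\ne0$. Thus $(z_i,s_i)$ is a local diffeomorphism of class $\mathcal C^{1,1/2}$, and $\gamma_i$ is of class $\mathcal C^{1,1/2}$ for real $(z,s)$ near $(z_i^0,s_i^0)$.

Consider a second difference of $\gamma_i$, with step $h$, in one of the variables $s$. As a function of $z$ it is holomorphic and uniformly bounded on $\Delta_i$, and it is $O(h^{3/2})$ on a fixed real interval around $z_i^0$. In a small disc around $z_i^0$, the harmonic measure of this interval is at least $5/6$. By the two-constants theorem, the second difference is $O(h^{5/4})$ in that disc. By (2.5), the difference quotients of $\gamma_i$ converge uniformly there, and the assertion follows. ∎

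Put $\Gamma_i:=\pi\circ\gamma_i$. For real $z$, this is a $\mathcal C^1$ chart of $\mathbb R^n$ at $y_0$.

Let $u$ be a continuous function near $y_0$, and let $\xi_0\in\mathbb R^n$ be a unit vector. We say that $u$ *decays at $\xi_0$* if, for a small compact neighborhood $N$ of $y_0$ and some $c>0$,
$$\int_Ne^{-\lambda\psi(y)}u(y)\,dy=O(e^{-c\lambda})\quad(\lambda\to+\infty),\qquad\psi(y):=\sqrt{-1}\,y\cdot\xi+(y-x)\cdot(y-x),$$
uniformly for real $(x,\xi)$ near $(y_0,\xi_0)$. This property does not depend on $N$, and it is preserved by sums. By the Bros–Iagolnitzer criterion [2, Section V.2], $u$ is analytic near $y_0$ if it decays at every unit vector.

**Lemma 2.9.** *Assume that $u\circ\Gamma_i$ extends to a continuous function near $(z_i^0,s_i^0)$ in $\mathbb C\times\mathbb R^{n-1}$ that is holomorphic in $z$. Then $u$ decays at every $\xi_0$ with $\xi_0\cdot\partial_{v_i}F(p_0)\ne0$.*

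*Proof.* We drop the index $i$. Choose a small closed box $I\times S$ around $(z^0,s^0)$, a sign $\sigma$, and $c_0>0$ such that $\sigma\,\xi\cdot\partial_z\Gamma\ge c_0$ on $I\times S$ for $\xi$ near $\xi_0$. Take $N=\Gamma(I\times S)$ and pass to the variables $(z,s)$. By Lemma 2.8, the integrand, including the Jacobian, is holomorphic in $z$.

Let $\chi\colon I\to[0,1]$ be a smooth function that vanishes at the endpoints of $I$, with $\chi(z^0)=1$. For small $\delta>0$, replace $I$ by the contour $z-\sqrt{-1}\,\sigma\delta\chi(z)$. By Taylor's formula, on this contour
$$\operatorname{Re}\psi=\delta\chi\,\sigma\,\xi\cdot\partial_z\Gamma(z,s)+|\Gamma(z,s)-x|^2+O(\delta^2\chi^2)\ \ge\ \tfrac12c_0\delta\chi(z)+|\Gamma(z,s)-x|^2.$$
For $x=y_0$, the last expression is positive on the compact set $I\times S$. It is therefore bounded below by a positive constant for $x$ near $y_0$. ∎

*Proof of Proposition 2.1.* Let $\xi_0$ be a unit vector. The vectors $\partial_{v_i}F(p_0)$ span $\mathbb R^n$ and have sum zero. Hence at least two of them, say those with indices $i$ and $j$, are not orthogonal to $\xi_0$.

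Every linear form on $\mathbb R^n$ is the sum of a form vanishing on $v_i$ and a form vanishing on $v_j$. So each component of $F^{-1}$ can be written as $u_i+u_j$, where $u_i\circ\Gamma_i$ and $u_j\circ\Gamma_j$ do not depend on $z$. By Lemma 2.9, the components of $F^{-1}$ decay at $\xi_0$. So do the components of $f\circ F^{-1}$, because $f\circ F^{-1}\circ\Gamma_i=\gamma_i$.

Thus $F^{-1}$ and $f\circ F^{-1}$ are analytic near $y_0$. Since $dF^{-1}$ is invertible, $f$ is an analytic immersion near $p_0$. ∎

## 3. Maps with $n+1$ families of algebraic curves

Two tuples of functions are called *interalgebraic* if the fields they generate over $\mathbb C$ have the same algebraic closure. The algebraic content of Theorem 1.5 is the following.

**Proposition 3.1.** *Let $B\subset\mathbb R^n$ be an open ball, with $n\ge2$, and let $f\colon B\to\mathbb R^m$ be an injective analytic immersion that maps every basic segment into an algebraic curve. Then $f$ is interalgebraic with $(\theta(x_1),\dots,\theta(x_n))$ for some $\theta\in\mathcal W$.*

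The difficulty is that the image curves are not known to form algebraic families. We show that the coefficients of their equations satisfy an addition theorem, and then that only a one-dimensional quotient of the resulting group matters.

### 3.1. Fields of definition

Let $L$ be an algebraic closure of the field of fractions of the ring of complex-valued analytic functions on $B$. The derivations $\partial_v$ extend uniquely to $L$. Any finite set of elements of $L$ can be realized by analytic functions on a smaller ball. For a linear subspace $P\subset\mathbb R^n$, let $L^P$ be the subfield annihilated by all $\partial_v$ with $v\in P$. It is algebraically closed, and $L^{\mathbb R^n}=\mathbb C$.

By the Wronskian criterion, the rank over $L^P$ of finitely many analytic functions is the generic rank of the matrix of all their derivatives along $P$. Equivalently, it is the largest dimension of the span of their restrictions to a section $(x+P)\cap B$.

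**Lemma 3.2.** *Let $P$ be spanned by linearly independent vectors $w_1,\dots,w_k$, and assume that $f$ maps each segment parallel to one of them into an algebraic curve. Then $L^P(f)$ has transcendence degree $k$ over $L^P$.*

*Proof.* The transcendence degree is at least $k$, since $f$ is an immersion.

For $x\in B$, the complex Zariski closure of $f((x+\mathbb Rw_j)\cap B)$ is an irreducible curve. Its degree is at most $d$ if and only if, for every $e$, the polynomials of degree $\le e$ restrict on it to a space of dimension $\le de+1$. This condition amounts to the vanishing at $x$ of a collection of Wronskian minors, which are analytic functions. By Baire's theorem, there is a $d$ for which it holds for all $x$ and $j$.

In a small parallelepiped in $x+P$ with edges parallel to $w_1,\dots,w_k$, choose a product grid of $(de+1)^k$ points. Suppose that a polynomial of degree $\le e$ vanishes on the image of the grid. Applying Bézout's theorem in one direction after another, we see that it vanishes on the image of the parallelepiped. Hence the monomials of degree $\le e$ in $f$ have rank at most $(de+1)^k$ over $L^P$. So the transcendence degree is at most $k$. ∎

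In particular, $\mathbb C(f)$ has transcendence degree $n$.

Let $\lambda$ be one of the linear forms $x_i$ $(1\le i\le n)$ or $x_1-x_i$ $(2\le i\le n)$. Its kernel is spanned by $n-1$ of the vectors $v_0,\dots,v_n$. The field $L_\lambda:=L^{\ker\lambda}$ consists of functions of $\lambda$ alone. Fields $L_\lambda$ that correspond to linearly independent forms are algebraically independent over $\mathbb C$.

Let $H_\lambda$ be the locus of $f\in L^m$ over $L_\lambda$, that is, the smallest variety defined over $L_\lambda$ that contains $f$. It is irreducible, and of dimension $n-1$ by Lemma 3.2. Let $a_\lambda$ be a finite tuple generating its field of definition. We denote by $E_\lambda\subset L_\lambda$ the algebraic closure of the field generated over $\mathbb C$ by $a_\lambda$ and all its derivatives.

**Lemma 3.3.** *Let $\lambda,\mu,\nu$ be the forms $x_1,\ x_i,\ x_1-x_i$ in any order. Then $E_\nu$ is contained in the algebraic closure $K_0$ of $E_\lambda E_\mu$. Moreover, all the fields $E_\lambda$ have the same finite transcendence degree over $\mathbb C$.*

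*Proof.* Let $P=\ker x_1\cap\ker x_i$ and $K=L^P$. By Lemma 3.2, the locus $Z$ of $f$ over $K$ has dimension $n-2$. It is contained in $H_\lambda\cap H_\mu$. We have $H_\lambda\ne H_\mu$, for otherwise $f$ would lie on a variety of dimension $n-1$ defined over $L_\lambda\cap L_\mu=\mathbb C$. Hence $Z$ is an irreducible component of $H_\lambda\cap H_\mu$. It is therefore defined over $K_0$, which is a differential subfield of $K$.

Fix $e$. The polynomials of degree $\le e$ over $K$ that vanish at $f$ form a subspace $I$ of some $K^N$, given by linear equations with coefficients in $K_0$. Choose $v\in\ker\nu\setminus P$, so that the constants of $\partial_v$ in $K$ form the field $L_\nu$. Add to these equations all those obtained by repeatedly applying $\partial_v$ to their coefficients, and let $I'$ be the new space of solutions.

The space $I'$ is defined over $K_0$ and contains $I\cap L_\nu^N$. It is stable under $\partial_v$, so its basis in reduced echelon form has entries in $L_\nu$. Thus $I'$ is spanned by $I\cap L_\nu^N$, which is the part of degree $\le e$ of the ideal of $H_\nu$. As $e$ is arbitrary, $H_\nu$ is defined over $K_0$. Hence $E_\nu\subset K_0$.

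In particular, $a_\nu$ is algebraic over $E_\lambda(b)$ for a finite tuple $b$ from $E_\mu$. Choose $v'\in\ker\mu\setminus P$. The algebraic closure of $E_\lambda(b)$ is stable under $\partial_{v'}$, and $\partial_{v'}$ acts on $L_\nu$ as a nonzero multiple of $d/d\nu$. So this algebraic closure contains $E_\nu$. Since $E_\nu$ and $E_\lambda$ are independent, the transcendence degree of $E_\nu$ is finite and at most that of $E_\mu$. Equality follows by symmetry. ∎

### 3.2. The algebraic group

The next lemma is a form of the Weierstrass–Painlevé theorem on functions with an algebraic addition theorem. We derive it from Hrushovski's group configuration theorem, in the following version ([13, Section 2], [21, Chapter 5, Theorem 4.5]).

*Place six finite tuples from an algebraically closed extension of $\mathbb C$ at the six intersection points of four lines in general position. Assume that each tuple has transcendence degree $r$ over $\mathbb C$, that any three collinear tuples have transcendence degree $2r$, and that any three noncollinear tuples have transcendence degree $3r$. Then there are a connected $r$-dimensional algebraic group $G$ over $\mathbb C$ and points $a,b$ of $G$ over the extension such that $a$, $b$, $ab$ are interalgebraic, respectively, with the three tuples on a given line.*

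**Lemma 3.4.** *Let $\varphi\colon(\mathbb R,0)\to\mathbb C^r$ be an analytic germ with algebraically independent components. Assume that $\varphi(s+t)$ is algebraic over $\mathbb C(\varphi(s),\varphi(t))$. Then there are a connected commutative complex algebraic group $G$ and a Zariski dense one-parameter subgroup $\exp(t\xi)$ of $G$ such that $\varphi(t)$ and $\exp(t\xi)$ are interalgebraic.*

*Proof.* The values of $\varphi$ at $s,\ t,\ u,\ s+t,\ t+u,\ s+t+u$ form a configuration as above. So, on some small open set, we obtain analytic maps $a,b,c$ into an $r$-dimensional group $G$ such that $a(s)b(t)=c(s+t)$ and $a(s)$ is interalgebraic with $\varphi(s)$. Differentiation gives $a(s)^{-1}a'(s)=b'(t)b(t)^{-1}$, so both sides equal a constant $\xi$. Thus $a(s)=a_0\exp(s\xi)$, and the algebraic relations with $\varphi(s)$ persist by analytic continuation. As $a(s)$ has transcendence degree $r=\dim G$, the subgroup $\exp(s\xi)$ is Zariski dense. Hence $G$ is commutative. ∎

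*Proof of Proposition 3.1.* By analytic continuation, we may shrink $B$. Since the functions in $\mathcal W$ have algebraic addition theorems, we may also translate the coordinates.

*Step 1: Identification of the fields $E_\lambda$.* Choose transcendence bases of the fields $E_\lambda$, and realize them as analytic maps $\varphi_\lambda$ of one variable. By Lemma 3.3, each component of $\varphi_{x_1-x_i}(x_1-x_i)$ satisfies a polynomial equation over $\mathbb C[\varphi_{x_1}(x_1),\varphi_{x_i}(x_i)]$. Move the origin to a point where none of the leading coefficients vanishes. Setting first $x_i=0$ and then $x_1=0$, and comparing transcendence degrees, we see that
$$\varphi_{x_1}(t),\qquad\varphi_{x_1-x_i}(t),\qquad\varphi_{x_i}(-t)$$
are interalgebraic. Hence Lemma 3.4 applies to $\varphi_{x_1}$. With $G$ and $\xi$ as in that lemma, each $E_\lambda$ is the algebraic closure of $\mathbb C(\exp(\lambda\xi))$.

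*Step 2: The differential of $f$.* Put $p_i=\exp(x_i\xi)$. Then $(p_1,\dots,p_n)$ is a generic point of $G^n$. In the module of Kähler differentials $\Omega_{L/\mathbb C}$, let $\Omega_f$ and $\Omega_\lambda$ be the $L$-subspaces spanned by the differentials of the elements of $\mathbb C(f)$ and $E_\lambda$, respectively.

The transcendence degree of $f$ is $n$ over $\mathbb C$ and $n-1$ over $E_\lambda$. Hence $\dim\Omega_f=n$ and $\dim(\Omega_f\cap\Omega_\lambda)=1$. The sum of the spaces $\Omega_{x_i}$ is direct, so
$$\Omega_f=\bigoplus_{i=1}^n\,(\Omega_f\cap\Omega_{x_i}).\tag{3.1}$$
In particular, $f$ is algebraic over $\mathbb C(p_1,\dots,p_n)=\mathbb C(G^n)$.

Let $\mathfrak g$ be the Lie algebra of $G$. We regard $\eta\in\mathfrak g^*\otimes L$ as a combination of invariant forms, and denote by $\eta_i$ the same combination of their pullbacks by $p_i$. Then $\Omega_{x_i}$ consists of the forms $\eta_i$, and $\Omega_{x_1-x_i}$ consists of the forms $\eta_1-\eta_i$. By (3.1), if $\eta_1-\eta_i$ lies in $\Omega_f$, then so do $\eta_1$ and $\eta_i$. Therefore a single $\eta\ne0$ serves for all $i$:
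$$\Omega_f=L\eta_1\oplus\dots\oplus L\eta_n.\tag{3.2}$$
We may take the coefficients of $\eta$ to be algebraic over $\mathbb C(G^n)$.

*Step 3: Reduction to a one-dimensional group.* Regard $f$ and $\eta$ as algebraic functions on $G^n$. Choose holomorphic branches on a small generic connected open set $O\subset G^n$, and call the branch of $f$ so obtained $\Phi$. In the flat coordinates given by the exponential map, (3.2) says that
$$\ker d\Phi(p)=\mathfrak h(p)\times\dots\times\mathfrak h(p),\qquad p\in O,$$
where $\mathfrak h(p)=\ker\eta(p)$ is a hyperplane in $\mathfrak g$.

Let $\alpha,\beta$ be local sections of $\mathfrak h$, and let $i\ne j$. Consider the vector field $A$ whose only nonzero component is $\alpha$, in position $i$, and the vector field $A'$ whose only nonzero component is $\beta$, in position $j$. Both are tangent to the fibers of $\Phi$, hence so is $[A',A]$. Its $i$th component is the derivative of $\alpha$ along $A'$, which therefore lies in $\mathfrak h$. So $\mathfrak h$ is constant along $A'$. Since $n\ge2$, this applies to every $j$, and $\mathfrak h$ is locally constant on the fibers of $\Phi$.

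Thus the fiber through $p$ is, near $p$, a coset of $(\exp\mathfrak h(p))^n$. This fiber lies in an algebraic variety of the same dimension. It follows that $\mathfrak h(p)$ is the Lie algebra of a connected algebraic subgroup of $G$ of codimension one.

There are only countably many such subgroups. Those with quotient $\mathbb G_m$ or an elliptic curve come from the maximal semiabelian quotient of $G$, which has countably many algebraic subgroups. At most one has quotient $\mathbb G_a$. Indeed, two would give a surjection $G\to\mathbb G_a^2$, and $\mathbb G_a^2$ has no Zariski dense one-parameter subgroup.

Being continuous with countably many values, $\mathfrak h(p)$ is constant. Let $H$ be the corresponding subgroup. Up to a factor, $\eta$ is then the pullback of an invariant form on $G/H$. By (3.2), $f$ is interalgebraic with the image of $(p_1,\dots,p_n)$ in $(G/H)^n$. The group $G/H$ is $\mathbb G_a$, $\mathbb G_m$ or an elliptic curve, and the image of $\exp(t\xi)$ in it is nonconstant. This image is therefore interalgebraic with some $\theta\in\mathcal W$. ∎

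## 4. Proofs of the main theorems

### 4.1. Images of segments

*Proof of Theorem 1.4.* Apply Proposition 2.1 to every open ball in $U$. ∎

*Proof of Theorem 1.5.* Assertion (i) follows from Proposition 3.1 by analytic continuation.

To prove (ii), take a ball $B\subset U_0$ and the function $\theta$ given by Proposition 3.1. We must show that $\theta(t)=t$. Suppose not. Then $\theta$ has a period $\omega\ne0$.

Since $w$ is irrational, after rescaling it has components $w_i=1$ and $w_j=\alpha\notin\mathbb Q$. By Lemma 3.2, the functions $\theta(x_i)$ and $\theta(x_j)$ are algebraically dependent over $L^{\mathbb Rw}$. Restricting to a line parallel to $w$ and using the addition theorem, we find that $\theta(t)$ and $\theta(\alpha t)$ are algebraically dependent.

For generic $t\in\mathbb C$, the numbers $\theta(\alpha(t+k\omega))$, $k\in\mathbb Z$, thus form a finite set. So $\theta$ takes finitely many values on $\alpha t+(\mathbb Z+\alpha\mathbb Z)\omega$, which is dense in a real line. This is impossible for a nonconstant meromorphic function. ∎

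Theorem 1.1 is a special case of Theorems 1.4 and 1.5(ii).

### 4.2. Preimages of algebraic circles

In the next two lemmas, $g\colon Y\to X$ is a homeomorphism satisfying condition (b) of Theorem 1.6. We put $f:=g^{-1}$ and $n:=\dim X=\dim Y$. First we turn algebraic circles into lines by an inversion, a device taken from [6].

**Lemma 4.1.** *The map $f$ is Nash on some nonempty connected open subset $X_0$ of $X$.*

*Proof.* We may assume that $0\in X\subset\mathbb R^n\times\mathbb R^{N-n}$, and that near $0$ the set $X$ is the graph of a Nash map $\psi(u)=O(|u|^2)$. Let $\pi$ be the projection onto $\mathbb R^n$, and set $\mu(x)=\pi(x)/|x|^2$ for $x\in X\setminus\{0\}$. Near $0$ we have
$$\mu=\kappa/|\kappa|^2,\qquad\text{where }\kappa(u)=u\bigl(1+|\psi(u)|^2/|u|^2\bigr)$$
is a $\mathcal C^1$ diffeomorphism germ. Moreover, $|\mu(x)|\le1/|x|$. Hence, for large $R$, the map $\mu$ is a Nash diffeomorphism from $\{|\mu|>R\}$ onto $\Omega:=\{u\in\mathbb R^n:|u|>R\}$.

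Let $\Lambda\subset\Omega$ be a line, given by independent linear equations $l_k=c_k$, $1\le k\le n-1$. Then
$$C:=\mu^{-1}(\Lambda)\cup\{0\}=\{x\in X: l_k(\pi(x))=c_k|x|^2\ \text{for all }k\}$$
is homeomorphic to a circle. Its equations have independent differentials along it, so it is an algebraic circle. By assumption $f(C)$ is algebraic, and hence its subarcs are semialgebraic.

There are a ball in $\Omega$ and a nonempty open set of directions such that all lines in these directions that meet the ball lie in $\Omega$. Among these directions we choose $n+1$ in general position, and one more that is irrational with respect to them. Now Theorem 1.5(ii) applies to $f\circ\mu^{-1}$. ∎

By resolution of singularities [10], we may regard $X$ and $Y$ as Zariski open subsets of $V(\mathbb R)$ and $W(\mathbb R)$, where $V$ and $W$ are smooth, geometrically irreducible projective varieties over $\mathbb R$. Let $\Gamma\subset V\times W$ be the Zariski closure of the graph of $f|_{X_0}$. It is geometrically irreducible of dimension $n$, and it maps onto both factors. Let $\tilde\Gamma$ be a resolution of $\Gamma$, with projections $\alpha\colon\tilde\Gamma\to V$ and $\beta\colon\tilde\Gamma\to W$.

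So far we have used only that the sets $f(C)$ are semialgebraic. The next lemma uses that their Zariski closures contain no additional points of $Y$.

**Lemma 4.2.** *Let $w\in\tilde\Gamma(\mathbb C)$ be a point with $y:=\beta(w)\in Y$, and put $z:=\alpha(w)$. Then the following hold:*

(i) *The point $z$ is real.*

(ii) *If $z\in X$ and $w$ is isolated in $\alpha^{-1}(z)$, then $z=g(y)$.*

*Proof.* Suppose that one of the assertions fails. In Case 1, the point $z$ is not real. In Case 2, we have $z\in X\setminus\{g(y)\}$ and $w$ is isolated in $\alpha^{-1}(z)$.

Let $A\subset V$ be the complement of a positive definite quadric not passing through $z$. It is affine and contains $V(\mathbb R)$. Put $Z:=\alpha^{-1}(A(\mathbb C)\setminus\{z,\bar z\})$. We will construct $P\in\mathbb R[A]^{n-1}$ with the following properties.

1. The set $C:=\{x\in V(\mathbb R):P(x)=0\}$ is an algebraic circle in $X\setminus\{g(y)\}$ that meets $X_0$.
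2. The set $E:=\{w'\in Z:P(\alpha(w'))=0\}$ has $w$ in its closure.
3. The set $E$ is an irreducible complex curve.

This leads to a contradiction. Indeed, $\beta(E)$ contains the infinite subset $f(C\cap X_0\setminus\{z\})$ of $f(C)$. Hence the irreducible curve $\beta(\overline E)$ lies in the Zariski closure of $f(C)$. It contains $y$, and $f(C)$ is an algebraic subset of $Y$. So $y\in f(C)$, contrary to property 1.

*Construction of a smooth circle.* The manifold $X\setminus\{g(y)\}$ is connected. So it has a smooth chart $u$ onto $\mathbb R^n$ in which the circle $\Sigma=\{|u|=1,\ u_3=\dots=u_n=0\}$ meets $X_0$ and, in Case 2, passes through $z$. Choose a smooth map $\varphi\colon V(\mathbb R)\to\mathbb R^{n-1}$ that equals $(|u|^2-1,u_3,\dots,u_n)$ near the ball $\{|u|\le1\}$ and has positive first component outside that ball. Then $\varphi$ vanishes exactly on $\Sigma$, and does so transversally. Since $V(\mathbb R)$ is compact, property 1 holds for every $P$ that is sufficiently $\mathcal C^1$-close to $\varphi$.

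*The condition at $z$.* In Case 2, property 2 holds as soon as $P(z)=0$, since the zero set of $P\circ\alpha$ then has dimension at least one at $w$. Let $I\subset\mathbb R[A]$ be the ideal of $z$. By the Weierstrass approximation theorem, there is $P^0$ close to $\varphi$ with $P^0(z)=0$.

In Case 1, choose a nonconstant holomorphic arc $\sigma\colon(\mathbb C,0)\to(\tilde\Gamma(\mathbb C),w)$ that is not contained in the critical locus of $\alpha$. The image of $\alpha\circ\sigma$ is a curve germ at $z$. Choose holomorphic germs $Q=(Q_1,\dots,Q_{n-1})$ that vanish on it and have independent differentials at its general point. Then some maximal minor of the Jacobian matrix of $Q\circ\alpha$ has finite order $e$ along $\sigma$.

Let $k$ be much larger than $e$, and suppose that $P-Q$ vanishes to order $k$ at $z$. Then $P\circ\alpha\circ\sigma=O(t^k)$, and the same minor for $P\circ\alpha$ still has order $e$. By Tougeron's implicit function theorem [23, Chapter III, Section 3], there is an arc $\sigma'\equiv\sigma\pmod{t^{k-e}}$ with $P\circ\alpha\circ\sigma'=0$. For large $k$ the arc $\alpha\circ\sigma'$ is nonconstant, so property 2 holds.

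Fix such a $k$, and let $I\subset\mathbb R[A]$ be the ideal of functions vanishing to order $k$ at $z$. Since $z\ne\bar z$, the Chinese remainder theorem gives $P^1\in\mathbb R[A]^{n-1}$ such that $P^1-Q$ vanishes to order $k$ at $z$. The sum $q$ of the squares of a set of generators of $I$ has no real zeros. Approximating $(\varphi-P^1)/q$ by a polynomial map $P^2$, we obtain $P^0:=P^1+qP^2$ close to $\varphi$.

In both cases, properties 1 and 2 hold for $P=P^0+(R_1,\dots,R_{n-1})$ whenever the $R_j$ belong to $I$ and are $\mathcal C^1$-small.

*Irreducibility.* Choose a finite-dimensional subspace $S\subset I$ that generates $I$ and contains some nonzero $R\in I$ together with its products with the affine coordinates of $A$. For each $j$, the linear system spanned by $P_j^0$ and $S$ has no base points on $Z$ and defines a generically finite morphism.

By Bertini's theorem [18, Theorem 3.3.1], if a morphism from an irreducible variety to a projective space has image of dimension at least two, then the preimage of a general hyperplane is irreducible. Hence, for general $R_1\in S\otimes\mathbb C$, the equation $P_1^0+R_1=0$ cuts out an irreducible hypersurface of $Z$. The remaining systems are still generically finite on it. Such an $R_1$ can be taken real and arbitrarily small. Choosing $R_2,\dots,R_{n-1}$ successively in the same way, we obtain property 3. ∎

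*Proof of Theorem 1.6.* Clearly (a) implies (b). Assume (b). For $y\in Y$, let $\Gamma_y\subset V(\mathbb C)$ be the fiber of $\Gamma$ over $y$. It is nonempty.

There is a proper closed subvariety of $\tilde\Gamma$ that contains every point that is not isolated in its $\alpha$-fiber, and every point lying over $V(\mathbb R)\setminus X$. Its image in $W$ has dimension less than $n$. By Lemma 4.2, for $y\in Y$ outside this image we have $\Gamma_y=\{g(y)\}$. Hence $\Gamma\to W$ is birational, and $g$ agrees on a dense subset of $Y$ with the resulting rational map $W\dashrightarrow V$.

Now let $y\in Y$ be arbitrary. By Lemma 4.2(i), all points of the complex variety $\Gamma_y$ are real, so $\Gamma_y$ is finite. By Zariski's main theorem, $\Gamma\to W$ is an isomorphism over a Zariski neighborhood of $y$. Thus the rational map is regular on $Y$. By continuity it coincides with $g$. ∎

*Proof of Theorem 1.2.* A biregular isomorphism preserves algebraic circles, so (a) implies (b). For the converse, apply Theorem 1.6 to $f$ and to $f^{-1}$. ∎
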